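\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\renewcommand{\qedsymbol}{$\blacksquare$}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\quoted}{\hfill$\square$}
\newenvironment{subproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\triangle$}}{\end{proof}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\ads}{\underline{s}}
\newcommand{\adr}{\underline{r}}
\newcommand{\adu}{\underline{u}}
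\newcommand{\Nb}{\mathcal{N}}

\title{A Short Proof that Exponential Rays Can Fail to Land}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Let $E(z)=\exp(z)+\kappa$, where $\kappa$ lies on a dynamic ray of $E$ or is
 the landing point of one. Rempe proved that uncountably many rays of $E$
 accumulate on an indecomposable continuum that contains the ray itself. We give
 a short proof of this theorem, in which self-accumulation and indecomposability
 both come from one application of the intermediate value theorem. It needs no
 itineraries, no circle of addresses at infinity, no results from continuum
 theory and no information about the Fatou set.
\end{abstract}

\maketitle

\section{Introduction}

When the Julia set of a polynomial is connected and locally connected, every
dynamic ray lands, and the Julia set can be recovered by recording which rays
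land together \cite{Do}. An exponential map
\[ E:z\mapsto\exp(z)+\kappa \]
also has dynamic rays. They are curves of points whose orbits tend to infinity,
and were classified by Schleicher and Zimmer \cite{SZ1}. Rempe showed that these
rays and their landing points describe the Julia set only in the stable cases.

\begin{thm}[Maps Described by Their Rays {\cite[Theorem 1.1]{R2}}]
 \label{thm:dichotomy}
 The map $E$ has an attracting or parabolic cycle if and only if all its dynamic
 rays land in $\Ch$ and the rays and their landing points cover the Julia set.
\end{thm}

Behind this statement is the main result of \cite{R2}, which is the subject of
this note.

\begin{thm}[Rays with Indecomposable Accumulation Sets {\cite[Theorem 1.2]{R2}}]
 \label{thm:main}
 Assume that a dynamic ray of $E$ passes through $\kappa$ or lands at $\kappa$.
 Then, for uncountably many dynamic rays $g$, the accumulation set of $g$ in
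 $\Ch$ is an indecomposable continuum that contains $g$.
\end{thm}

We also recover two refinements from \cite[Section 5]{R2}: the continua meet one
another only at $\infty$, and their rays have bounded addresses if the given ray
does.

Devaney \cite{De} discovered indecomposable continua in the dynamics of real
exponential maps. Theorem \ref{thm:main} was proved for real $\kappa>-1$ by
Devaney and Jarque \cite{DJ}, and was observed for postsingularly finite maps by
Schleicher (see \cite{R2}, and compare \cite{DJM}). Later constructions, such as
those of Fu and Zhang \cite{FZ} and of Opoka \cite{O}, concern special
parameters. The only proof of the general case known to us is Rempe's.

That proof attaches a circle of infinite and intermediate addresses to the
plane, and uses itineraries and kneading sequences to decide where on this
circle a ray can accumulate. A separation argument with neighboring rays then
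gives self-accumulation. Indecomposability comes from a theorem of Curry
\cite{Cu}, whose hypotheses are checked using Montel's theorem and the
classification of Fatou components. We replace all of these steps by Proposition
\ref{prop:between}. The only dynamical result that we quote for Theorem
\ref{thm:main} is the existence of rays, with their asymptotics.

Several ingredients are not new. Cutting the plane along the preimages of a ray
that ends at $\kappa$ is standard \cite{SZ2,R2}. The inductive construction in
Section \ref{sec:existence} is that of \cite[Theorem 5.1]{R2}, with a different
choice of separating entries, and has a precursor in \cite{DJ}. Lemma
\ref{lem:continuity}, which we prove in full, is a variant of
\cite[Lemma 3.2]{R2}. Controlling a continuum by pulling back short
cross-sections is also the method of Rempe's work on functions of disjoint type
\cite{R3}. Our contribution is to choose the addresses so that this method
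applies without any hypothesis on the singular orbit, and to read off the
theorem directly from it.

\subsection*{Idea of the proof}
The preimages of the given ray cut the plane into strips, and every other ray is
confined by them. Since $E^n$ has only $n$ singular values, most strips contain
none. Consider a ray $g$ whose $n$-th image lies in such a strip for infinitely
many $n$. At these times a single branch of $E^{-n}$ carries the image back to
$g$.

Let $K$ be a continuum in the closure of $g$ that contains $g(a)$ and $g(b)$,
and let $a<t<b$. By connectedness, $E^n(K)$ has a point with the same real part
as $E^n(g(t))$. The two points are a bounded distance apart, and pulling back
shows that $g(t)\in K$. It follows in a few lines that, if $g$ accumulates at
$\infty$, then it accumulates on itself and its closure is indecomposable. Rays
that accumulate at $\infty$ are obtained as limits of iterated preimages of the
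given ray.

\subsection*{Organization of the article}
Section \ref{sec:rays} recalls dynamic rays and sets up the strips. Section
\ref{sec:continuity} contains the one estimate that we need, and deduces the
continuity of rays from it. The argument just sketched is carried out in Section
\ref{sec:subcontinua}. The addresses are constructed, and the theorems proved,
in Section \ref{sec:existence}.

\subsection*{Notation}
We write $\overline{A}$ for the closure of $A$ in $\C$, and $\widehat{A}$ for
its closure in the sphere $\Ch$. The open disk of radius $\eta$ about $z$ is
$D(z,\eta)$, and $\Log$ is the principal logarithm. A \emph{continuum} is a
nonempty compact connected set; it is \emph{indecomposable} if it is not the
union of two proper subcontinua.

Let $F(t):=e^t-1$. For $0<x<t$, the iterates of $F$ satisfy
\begin{equation}\label{eqn:F}
 F^n(x)/n\to\infty \quad\text{and}\quad F^n(t)-F^n(x)\geq F^n(t-x)\to\infty.
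\end{equation}
The symbols $\blacksquare$, $\triangle$ and $\square$ end a proof, a step of a
proof and a quoted result, respectively.

\section{Rays and Strips}\label{sec:rays}

An \emph{address} is a sequence $\adr=r_1r_2\dots$ of integers, and $\sigma$
denotes the shift. The address is \emph{exponentially bounded} if
\[ t_{\adr}:=\inf\{x>0: |r_k|\leq F^{k-1}(x)\text{ for all large }k\}<\infty. \]
All addresses below will have this property.

\begin{prop}[Dynamic Rays {\cite[Proposition 3.4 and Theorem 4.2]{SZ1}}]
 \label{prop:rays}
 To each exponentially bounded address $\adr$ belongs an injective curve
 $g_{\adr}:(\tau_{\adr},\infty)\to\C$, with $\tau_{\adr}\geq t_{\adr}$, called
 the \emph{dynamic ray} at $\adr$. Rays at different addresses are disjoint, and
 the following hold.
 \begin{enumerate}
  \item\label{item:equation}
   $E(g_{\adr}(t))=g_{\sigma\adr}(F(t))$ for $t>\tau_{\adr}$. If
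   $g_{\sigma\adr}(t^*)=\kappa$ for some $t^*$, then $F(\tau_{\adr})=t^*$;
   otherwise $F(\tau_{\adr})=\tau_{\sigma\adr}$.
  \item\label{item:asymptotics}
   There is a constant $c=c(\kappa)>0$ such that, if $x>0$ satisfies
   $|r_k|\leq F^{k-1}(x)$ for all $k\geq1$, then $\tau_{\adr}<x+c$ and
   \[ |g_{\adr}(t)-t-2\pi i r_1|\leq e^{x+c-t}\qquad\text{for } t\geq x+c. \]
 \end{enumerate}
 \quoted
\end{prop}

\begin{remark}
 These facts are collected in \cite[Section 2.2]{FS} for the map
 $\exp(z+\kappa)$, which is conjugate to $E$ by a translation. The error bound
 there is $2e^{-t}(|\kappa|+2\pi|r_2|+12)$, valid for
 $t\geq x+2\log(|\kappa|+3)$. As $|r_2|<e^x$, we may take
 $c=2\log(|\kappa|+7)$.
\end{remark}

We use the same symbol for a ray and its image. The \emph{accumulation set} of
$g_{\adr}$ is
\[ L_{\adr}:=\bigcap_{a>\tau_{\adr}}
    \widehat{g_{\adr}\bigl((\tau_{\adr},a]\bigr)}, \]
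and the ray \emph{lands} at $z\in\Ch$ if $L_{\adr}=\{z\}$.

From now on, we fix an address $\ads$ such that $g_{\ads}$ passes through
$\kappa$ or lands at $\kappa$.

\begin{lem}[Preimages of the Given Ray]\label{lem:preimages}
 If $\sigma^n\adr=\ads$ for some $n\geq1$, then $g_{\adr}$ lands at $\infty$.
 If $n=1$, then $\re g_{\adr}(t)\to-\infty$ as $t\searrow\tau_{\adr}$.
\end{lem}
\begin{proof}
 Let $t\searrow\tau_{\adr}$. By Proposition \ref{prop:rays}
 (\ref{item:equation}), $E(g_{\adr}(t))$ tends to $\kappa$ if $n=1$. By the same
 statement and induction, it tends to $\kappa$ or to $\infty$ if $n>1$. Now use
 $\re z=\log|E(z)-\kappa|$.
\end{proof}

\subsection*{Strips}
For $k\in\Z$, let $\gamma_k$ be the ray at address $k\,s_1s_2\dots$. By
Proposition \ref{prop:rays}, $\gamma_k=\gamma_0+2\pi ik$. Real parts tend to
$-\infty$ at one end of $\gamma_k$ and to $+\infty$ at the other, where
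imaginary parts tend to $2\pi k$. So these disjoint curves cross the plane from
left to right, one above the other in the order of their indices. By the Jordan
curve theorem, there is a simply connected domain between any two of them. Set
\begin{align*}
 S_k&:=\text{the closure of the domain between $\gamma_{k-1}$ and
              $\gamma_{k+1}$},\\
 V_k&:=\text{the domain between $\gamma_{k-2}$ and $\gamma_{k+2}$}.
\end{align*}
Then $S_k\subset V_k$, and $V_0,V_4,V_8,\dots$ are pairwise disjoint. Choose $R$
such that $|\im z|<1$ for all $z\in\gamma_0$ with $\re z\geq R$. Then, for
$\re z\geq R$,
\begin{equation}\label{eqn:width}
 z\in S_k\ \Longrightarrow\ |\im z-2\pi k|\leq2\pi+1\ \Longrightarrow\ z\in V_k.
\end{equation}

A ray $g_{\adr}$ does not meet $\gamma_{r_1-1}$ or $\gamma_{r_1+1}$, and lies
between them for large $t$. Hence it is contained in $S_{r_1}$. Applying this to
$\sigma^n\adr$ gives
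\begin{equation}\label{eqn:confined}
 E^n(\overline{g_{\adr}})\subset S_{r_{n+1}}\qquad\text{for all } n\geq0.
\end{equation}

\subsection*{Free addresses}

\begin{defn}[Free Entries and Addresses]
 An integer $k$ is \emph{free at time} $n\geq1$ if $V_k$ contains none of the
 singular values $\kappa,E(\kappa),\dots,E^{n-1}(\kappa)$ of $E^n$. An
 exponentially bounded address $\adr$ is \emph{free} if $r_{n+1}$ is free at
 time $n$ for infinitely many $n$.
\end{defn}

Let $k_0(n)<k_1(n)$ be the two smallest nonnegative multiples of $4$ that are
free at time $n$. Since $n$ points cannot meet more than $n$ of the domains
$V_0,V_4,\dots,V_{4(n+1)}$, these numbers exist, and
\begin{equation}\label{eqn:pigeonhole}
 0\leq k_0(n)<k_1(n)\leq4(n+1).
\end{equation}
If $\ads$ is bounded, then so are $k_0(n)$ and $k_1(n)$. Indeed,
$E^j(\kappa)\in S_{s_{j+1}}$ by \eqref{eqn:confined}, so all large $k$ are then
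free at all times.

\section{Pulling Back along a Ray}\label{sec:continuity}

In this section, fix an exponentially bounded address $\adr$ and numbers
$t_0>\tau_{\adr}$ and $\eps>0$. Let $\Nb(\adr)$ be the set of addresses $\adu$
with
\[ |u_k|\leq\max(4k,|r_1|,\dots,|r_k|)\qquad\text{for all }k\geq1. \]
Choose $x\in(t_{\adr},t_0)$. By \eqref{eqn:F}, this maximum is at most
$F^{k-1}(x)$ for all large $k$. For large $n$, we can therefore apply
Proposition \ref{prop:rays} (\ref{item:asymptotics}) to $\sigma^n\adu$, with
$F^n(x)$ in place of $x$; moreover $F^n(t_0)\geq F^n(x)+c$. So there is $m$ such
that
\begin{equation}\label{eqn:orbit}
 \bigl|g_{\sigma^n\adu}(F^n(t))-F^n(t)-2\pi iu_{n+1}\bigr|\leq1
 \qquad\text{for } n\geq m,\ t\geq t_0,\ \adu\in\Nb(\adr),
\end{equation}
and in particular the left-hand side is defined. For $\adu=\adr$, this describes
the orbit
\[ z_n(t):=E^n(g_{\adr}(t))=g_{\sigma^n\adr}(F^n(t)). \]

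\begin{lem}[Large Disks Pull Back to Small Ones]\label{lem:pullback}
 There are positive numbers $\eta_0=\eps,\eta_1,\eta_2,\dots$, tending to
 $\infty$, such that for all $n\geq1$ and $t\geq t_0$ the formula
 \[ \lambda_{n,t}(w):=z_{n-1}(t)+
      \Log\Bigl(1+\frac{w-z_n(t)}{z_n(t)-\kappa}\Bigr) \]
 defines a branch of $E^{-1}$ that maps $D(z_n(t),\eta_n)$ into
 $D(z_{n-1}(t),\eta_{n-1})$.
\end{lem}
\begin{proof}
 For $n\geq1$, let $\delta_n:=\inf_{t\geq t_0}|z_n(t)-\kappa|$. This is positive
 because $E$ omits $\kappa$ and $z_n(t)\to\infty$ as $t\to\infty$. By
 \eqref{eqn:orbit}, $\delta_n\to\infty$. Define
 \[ \eta_n:=\tfrac12\,\delta_n\min(\eta_{n-1},1). \]
 Once $\delta_n\geq4$, we have $\eta_n\geq\min(2\eta_{n-1},2)$. Hence eventually
 $\eta_n=\delta_n/2$, and $\eta_n\to\infty$.

 If $w\in D(z_n(t),\eta_n)$, then $v:=(w-z_n(t))/(z_n(t)-\kappa)$ satisfies
 $|v|<\frac12\min(\eta_{n-1},1)$, so $|\Log(1+v)|\leq2|v|<\eta_{n-1}$. Finally,
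 $E(\lambda_{n,t}(w))=(z_n(t)-\kappa)(1+v)+\kappa=w$.
\end{proof}

\begin{lem}[Dependence on the Address]\label{lem:continuity}
 There is $N$ such that every $\adu\in\Nb(\adr)$ that agrees with $\adr$ in its
 first $N$ entries satisfies $\tau_{\adu}<t_0$ and
 $|g_{\adu}(t_0)-g_{\adr}(t_0)|<\eps$.
\end{lem}
\begin{proof}
 Choose $N>m$ with $\eta_{N-1}>2$, and put $w_n(t):=g_{\sigma^n\adu}(F^n(t))$.
 We show, for $n=N-1,\dots,0$, that $w_n(t)$ is defined and belongs to
 $D(z_n(t),\eta_n)$ for all $t\geq t_0$. The case $n=0$ gives the lemma.

 For $n=N-1$, the statement follows from \eqref{eqn:orbit}. Suppose that it
 holds for some $n\geq1$. Then $w_n$ omits $\kappa$ on $[t_0,\infty)$, so
 $w_{n-1}$ is defined there by Proposition \ref{prop:rays}
 (\ref{item:equation}). The curves $w_{n-1}(t)$ and $\lambda_{n,t}(w_n(t))$ are
 both lifts of $w_n$ under $E$, so they differ by a constant. Both have the form
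 $z_{n-1}(t)+o(1)$ as $t\to\infty$: the first because $u_n=r_n$, and the second
 because $w_n-z_n$ is bounded while $z_n(t)\to\infty$. Hence they coincide, and
 Lemma \ref{lem:pullback} completes the step.
\end{proof}

\section{Subcontinua of the Closure of a Ray}\label{sec:subcontinua}

Throughout this section, $\adr$ is a free address. We write $g:=g_{\adr}$ and
$X:=\widehat{g}$, and set $g(\infty):=\infty$.

\begin{prop}[Subcontinua Follow the Ray]\label{prop:between}
 Let $\tau_{\adr}<a<b\leq\infty$. If a continuum $K\subset X$ contains $g(a)$
 and $g(b)$, then it contains $g([a,b])$.
\end{prop}
\begin{proof}
 Call $n$ \emph{good} if $r_{n+1}$ is free at time $n$. For good $n$, the map
 $E^n$ is a covering over the simply connected domain $V_{r_{n+1}}$, and sends
 the connected set $\overline{g}$ into this domain by \eqref{eqn:confined}. So
 there is a branch $\varphi_n:V_{r_{n+1}}\to\C$ of $E^{-n}$ with
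 \begin{equation}\label{eqn:branch}
  \varphi_n(E^n(z))=z\qquad\text{for all }z\in\overline{g}.
 \end{equation}

 \begin{claim}
  For every $n\geq0$, the function $h_n:X\to(-\infty,+\infty]$ given by
  $h_n(z):=\re E^n(z)$ and $h_n(\infty):=+\infty$ is continuous.
 \end{claim}
 \begin{subproof}
  We must show that a set $A\subset\overline{g}$ on which $h_n$ is bounded above
  is bounded. The set $E^{n+1}(A)$ is bounded. Hence, for a good $p>n$, the set
  $E^p(A)$ lies in a compact subset of $S_{r_{p+1}}\subset V_{r_{p+1}}$. So
  $A=\varphi_p(E^p(A))$ is bounded.
 \end{subproof}

 Let $t\in(a,b)$ and $\eps>0$, and take $z_n(t)$, $\eta_n$ and $\lambda_{n,t}$
 from Section \ref{sec:continuity}, with $t_0=a$. By \eqref{eqn:F} and
 \eqref{eqn:orbit}, we can choose a good $n$ so large that $\eta_n>4\pi+2$ and
 \[ \max\bigl(R,h_n(g(a))\bigr)<h_n(g(t))<h_n(g(b)). \]
 Since $K$ is connected, there is $\zeta\in K\setminus\{\infty\}$ with
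 $h_n(\zeta)=h_n(g(t))$.

 The points $E^n(\zeta)$ and $z_n(t)$ lie in $S_{r_{n+1}}$ and have the same
 real part, which exceeds $R$. By \eqref{eqn:width}, the segment between them
 lies in $V_{r_{n+1}}$ and has length at most $4\pi+2$. So two branches of
 $E^{-n}$ are defined along it, namely $\varphi_n$ and
 \[ \psi:=\lambda_{1,t}\circ\dots\circ\lambda_{n,t}:
      D(z_n(t),\eta_n)\to D(g(t),\eps). \]
 Both send $z_n(t)$ to $g(t)$, so they agree on the segment. By
 \eqref{eqn:branch}, $\zeta=\psi(E^n(\zeta))\in D(g(t),\eps)$. As $K$ is closed
 and $\eps$ is arbitrary, $g(t)\in K$.
\end{proof}

\begin{cor}[Criterion for Indecomposability]\label{cor:criterion}
 If $\adr$ is free and $\infty\in L_{\adr}$, then $L_{\adr}=X$, and $X$ is an
 indecomposable continuum.
\end{cor}
\begin{proof}
 For $a>\tau_{\adr}$, let $X_a$ be the closure of $g((\tau_{\adr},a])$ in $\Ch$.
 This continuum contains $g(a)$ and $\infty$, and hence $g([a,\infty])$ by
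 Proposition \ref{prop:between}. So $X_a=X$ for every $a$, which gives
 $L_{\adr}=X$.

 Now let $X$ be the union of two continua. One of them, say $K$, contains
 $g(a_j)$ for a sequence $a_j\searrow\tau_{\adr}$. By Proposition
 \ref{prop:between}, $K$ contains $g([a_j,a_1])$ for all $j$. Hence
 $K\supset X_{a_1}=X$.
\end{proof}

\section{Construction of the Rays}\label{sec:existence}

\begin{thm}[Free Rays Accumulating at Infinity]\label{thm:construction}
 There is a set of $2^{\aleph_0}$ free addresses $\adr$ with
 $\infty\in L_{\adr}$ for which the sets $\overline{g_{\adr}}$ are pairwise
 disjoint. If $\ads$ is bounded, then so are these addresses.
\end{thm}
\begin{proof}
 Let $\omega_1\omega_2\dots$ be a sequence of zeros and ones. Given integers
 $1=n_1<n_2<\dots$, define addresses $\adr^0:=\ads$ and
 \[ \adr^j:=r^{j-1}_1\dots r^{j-1}_{n_j}\ k_{\omega_j}(n_j)\ s_1s_2s_3\dots
    \qquad(j\geq1). \]
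 That is, we keep $n_j$ entries of $\adr^{j-1}$, insert a free entry, and start
 $\ads$ afresh. The addresses $\adr^j$ converge entrywise to an address $\adr$.

 For $j\geq1$, both $\adr^{j+1}$ and $\adr$ agree with $\adr^j$ in the first
 $n_{j+1}$ entries. Both also belong to $\Nb(\adr^j)$. Indeed, each of their
 entries is either an inserted one, which is at most four times its position by
 \eqref{eqn:pigeonhole}, or occurs in $\adr^j$ at the same or an earlier
 position. In particular, $\adr$ is exponentially bounded. It is free because
 $r_{n_j+1}=k_{\omega_j}(n_j)$ for all $j$, and it is bounded if $\ads$ is.

 We now choose the $n_j$ inductively, together with numbers
 $\infty=a_0>a_1>a_2>\dots$. Suppose that $n_j$ and $a_{j-1}$ are known and that
 $\tau_{\adr^j}<a_{j-1}$. By Lemma \ref{lem:preimages}, there is
 $a_j\in(\tau_{\adr^j},a_{j-1})$ with $|g_{\adr^j}(a_j)|>j+1$. By Lemma
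 \ref{lem:continuity}, there is $n_{j+1}>n_j$ such that
 \begin{equation}\label{eqn:far}
  \tau_{\adu}<a_j\quad\text{and}\quad|g_{\adu}(a_j)|>j
 \end{equation}
 for all $\adu\in\Nb(\adr^j)$ that agree with $\adr^j$ in the first $n_{j+1}$
 entries. This includes $\adu=\adr^{j+1}$, so the induction continues. We let
 the choice of $a_j$ and $n_{j+1}$ depend only on $\omega_1,\dots,\omega_j$.

 Since \eqref{eqn:far} also holds for $\adu=\adr$, we have
 $g_{\adr}(a_j)\to\infty$. As $g_{\adr}$ is continuous, the decreasing sequence
 $(a_j)$ must tend to $\tau_{\adr}$. Thus $\infty\in L_{\adr}$.

 Finally, suppose that two sequences $\omega$ first differ in the $j$-th place.
 Then they lead to the same number $n=n_j$. By \eqref{eqn:confined}, $E^n$ maps
 the closures of the two resulting rays into the disjoint domains $V_{k_0(n)}$
 and $V_{k_1(n)}$. So these closures are disjoint.
\end{proof}

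\begin{proof}[Proof of Theorem \ref{thm:main}]
 Apply Corollary \ref{cor:criterion} to the addresses given by Theorem
 \ref{thm:construction}. This also proves the two refinements mentioned in the
 introduction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
 The deduction is the same as in \cite{R2}, and uses two known facts. First, if
 $E$ has an attracting or parabolic cycle, then all rays land, and together with
 their landing points they cover the Julia set; see \cite[Theorem 5.7]{BDD} and
 \cite[Corollary 9.3]{R1}. Second, if there is no such cycle, then $\kappa$
 belongs to the Julia set, by the classification of Fatou components
 \cite{BR,EL}. In the latter case, if the rays and their landing points cover
 the Julia set, then Theorem \ref{thm:main} applies, and some ray does not land.
\end{proof}

\end{document}
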